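\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ad}{ad}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}
\title{Catching a fast robber on a vertex-transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Cops and Robbers when the robber may cross up to $s$ edges per turn. Mehrabian conjectured that $O(n^{s/(s+1)})$ cops suffice on a connected $n$-vertex graph; the case $s=1$ is Meyniel's conjecture. We prove that, for every $s$, this exponent is correct for vertex-transitive graphs, and so for Cayley graphs of arbitrary finite groups. More precisely, $n^{s/(s+1)+o(1)}D^{-(s-1)/(s+1)}$ cops suffice on such a graph of diameter $D$. For $s\ge2$ the exponent is already attained by $4$-regular Cayley graphs.
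\end{abstract}

\maketitle

\section{Introduction}

In the game of \emph{Cops and Robbers}, a team of cops chases one robber around a finite connected graph $G$. The cops place themselves on vertices first, and then the robber picks his vertex. Each \emph{round} begins with every cop either crossing one edge or standing still, and ends with the robber's move. All positions are visible, and the cops win if one of them lands on the robber. The game goes back to Quilliot \cite{Qui78} and to Nowakowski and Winkler \cite{NW83}, and Aigner and Fromme \cite{AF84} began the study of the number of cops required. Following \cite{KT21}, we write ``she'' for a cop and ``he'' for the robber.

A robber of \emph{speed $s$} may move along any path of length at most $s$ that contains no cop. The least number of cops who can capture him is denoted $c_s(G)$; thus $c_1$ is the usual cop number. This parameter was introduced by Fomin, Golovach, Kratochv\'il, Nisse, and Suchan \cite{FGKNS10}, and it has been examined most closely on highly symmetric graphs. For $s=\infty$, Mehrabian \cite{Meh12} and Kinnersley and Townsend \cite{KT21} treated grids, tori, and hypercubes. For instance, the $d$-dimensional torus of side $m$ requires $\Theta(m^{d-1})$ cops when $d$ is fixed. Finite speeds have proved harder. On the $m\times m$ grid, following work in \cite{FGKNS10,BBNS17}, Gillott \cite{Gil25} placed $c_2$ between $\Omega(m^{0.03})$ and $O(m^{0.999})$.

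The central question at finite speed is how large $c_s(G)$ can be in terms of the number $n$ of vertices. Meyniel conjectured that $c_1(G)=O(\sqrt n)$, and Mehrabian \cite{Meh11} conjectured more generally that
\[
c_s(G)=O\big(n^{s/(s+1)}\big).
\]
Alon and Mehrabian \cite{AM11} constructed Cayley graphs that need this many cops. For $s=1$ the conjecture is known for abelian Cayley graphs \cite{Bra20,BHT21}, and there are bounds for vertex-transitive graphs of large degree \cite{BCM22}. Recently Erde \cite{Erd26} proved that every connected graph satisfies $c_1(G)=O(n^{3/4}\log n)$, and that $c_1(G)=O(D\sqrt n\log^2n)$ when $G$ has diameter $D$. He reports that Geneson independently found essentially the same general bound. For $s\ge2$, the best published general bound we know of has the form $n^{1-o(1)}$ and is due to Frieze, Krivelevich, and Loh \cite{FKL12}.

Here we determine the exponent for all vertex-transitive graphs and all finite speeds. Our main result, Theorem \ref{thm:main}, states that a connected vertex-transitive graph with $n$ vertices and diameter $D$ satisfies
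\[
c_s(G)\le n^{s/(s+1)+o(1)}\,D^{-(s-1)/(s+1)},
\]
with no restriction on the degree or on the automorphism group. For $s\geq 2$, Mehrabian's bound therefore holds with a power to spare whenever $D\ge n^{\delta}$ for a fixed $\delta>0$. For smaller diameters we fall short of the conjecture by a factor $n^{o(1)}$. For $s=1$ the theorem lowers Erde's exponent from $3/4$ to $1/2$ on vertex-transitive graphs.

Section \ref{sec:intercept} adapts Erde's interception argument to a fast robber. It already gives the right exponent on every graph of diameter $n^{o(1)}$ (Theorem \ref{thm:diameter}), but it loses a factor of $D$. The main new ingredient recovers this loss. In Section \ref{sec:predict} we show that on a vertex-transitive graph, at nearly all polynomially large time scales, the robber's position can be predicted from his past. The reason is that at those scales the graph resembles a nilpotent Lie group, where Lipschitz curves are differentiable almost everywhere. In Section \ref{sec:transitive} we use these predictions to let one slow cop stay ahead of the robber, and combine this with a separator argument to prove the main theorem. We also find that $D^{1+o(1)}$ cops suffice on vertex-transitive graphs of polynomial growth, whatever their dimension (Corollary \ref{cor:poly}). Section \ref{sec:butterfly} gives a matching lower bound on wrapped butterflies, and Section \ref{sec:future} lists some questions.

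\section{Intercepting a Random Robber}\label{sec:intercept}

Throughout the paper, $s$ is a fixed positive integer and $\sigma=s/(s+1)$. The graph $G$ is connected, with $n\ge3$ vertices and diameter $D$. Logarithms are natural unless marked otherwise, and $\ell=\ceil{\log n}$. We write $B(v,r)$ for the ball of radius $r$ about $v$, and $\beta(r)=\max_v|B(v,r)|$.

The method of this section is due to Erde \cite{Erd26} when $s=1$. One cop plays against a random robber by walking backwards along his likely future path, and a team is then assembled greedily. We give full proofs, because we need every speed and we also need to separate out the cost of getting the cop into position.

Walks are allowed to pause at a vertex. Number the rounds $0,1,2,\dots$, and record the robber's play as a walk $x_0,x_1,\dots$ such that he follows $x_{st},\dots,x_{st+s}$ in round $t$. We may assume that the cops see this walk, since otherwise they can pretend that he took any cop-free walk to his new vertex.

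\begin{definition}
A \emph{route} of duration $N$ is a walk $x_0,\dots,x_{sN}$. A \emph{plan} for one cop consists of a starting vertex and a rule giving her position $y_t$ after her move in round $t$, as a function of $x_0,\dots,x_{st}$. The plan \emph{intercepts} the route if $y_t\in\{x_{st},\dots,x_{st+s}\}$ for some $t<N$. A team of cops can \emph{guard} a set $U$ if it has a resting position from which it can force capture whenever the robber begins a round in $U$.
\end{definition}

A \emph{random plan} is always chosen independently of the robber's route. If a random plan intercepts a random route with probability $p$, then some fixed plan does at least as well.

\begin{lemma}\label{lem:greedy}
Let $U\subseteq V(G)$ and $p>0$. Suppose that every random route of duration $N$ starting in $U$ is intercepted by some plan with probability at least $p$. Then at most $3sN\log n/p$ cops are needed to guard $U$.
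\end{lemma}
\begin{proof}
There are at most $n^{sN+1}$ routes starting in $U$. Choose plans one at a time, applying the hypothesis to the uniform distribution on the routes not yet intercepted. After more than $(sN+1)\log n/p$ choices, no route remains. Assign one cop to each plan. An intercepted route either ends in capture or passes through a cop, so the robber cannot survive $N$ rounds.
\end{proof}

Now fix a random route $X=(X_0,\dots,X_{sN})$ and a positive integer $L$. Let $\XX_t=(X_0,\dots,X_{st})$, and define the conditional Shannon entropies
\[
h(t,j)=H(X_{st+j}\mid\XX_t).
\]
Note that $h(t,0)=0$ and $0\le h(t,j)\le\log\beta(j)\le\ell$.

For a random plan, let $\theta_t(\XX_t,v)$ be the probability, over the choice of plan alone, that $\dist(y_t,v)\le L$. The \emph{approach cost} is
\[
A(t,j)=\min\ \E\big[-\log\theta_t(\XX_t,X_{st+j})\big],
\]
where the minimum is over all random plans. It measures how hard it is to be near a vertex that the robber will visit $j$ steps later. The approach cost is finite and nonnegative, and it vanishes if $L\ge D$.

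\begin{lemma}\label{lem:headon}
Let $L\le a\le\tau<N$ and $0\le i\le s$. Put $j_t=(s+1)(\tau-t)+i$, and assume $sa+j_a\le sN$. Some plan intercepts $X$ with probability at least
\[
\exp\Big(-A(a-L,j_a+sL)-h(a-L,j_a+sL)+\sum_{t=a+1}^{\tau}\big(h(t,j_t+1)-h(t,j_t)\big)\Big).
\]
\end{lemma}
\begin{proof}
Let $p_t=st+j_t$, so that $p_{t-1}=p_t+1$ and $p_\tau=s\tau+i$. The cop aims to occupy $X_{p_t}$ in each round $t$ from $a$ to $\tau$.

Through round $a-L$ she uses a random plan attaining $A(a-L,j_a+sL)$. She then samples a vertex from the law of $X_{p_a}$ given $\XX_{a-L}$. If it lies within distance $L$, she walks there by round $a$; otherwise she gives up. In each round $t$ with $a<t\le\tau$, she moves from her current vertex $u$ to $v$ with probability
\[
\Prob(X_{p_t}=v\mid X_{p_t+1}=u,\ \XX_t),
\]
and gives up if the conditioning event is null. These moves are legal because $X$ is a walk.

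Let $\rho_t(v)$ be the probability, given $\XX_t$, that she has not given up and that $y_t=v$. Put $\phi_t=\E\log\rho_t(X_{p_t})$. Since
$\rho_a(v)=\theta_{a-L}(\XX_{a-L},v)\,\Prob(X_{p_a}=v\mid\XX_{a-L})$, we have
\[
\phi_a=-A(a-L,j_a+sL)-h(a-L,j_a+sL).
\]
For $t>a$, condition on $\XX_t$ and let $\pi$ and $\pi'$ be the laws of $X_{p_t}$ and $X_{p_t+1}$. Whenever $\pi(v)>0$, Bayes' rule gives
\[
\rho_t(v)=\pi(v)\sum_{u:\,\pi'(u)>0}\Prob(X_{p_t+1}=u\mid X_{p_t}=v,\ \XX_t)\,\frac{\rho_{t-1}(u)}{\pi'(u)}.
\]
Take logarithms, apply Jensen's inequality to the sum, and average over $v\sim\pi$ and over $\XX_t$. This yields
\[
\phi_t\ge\phi_{t-1}+h(t,j_t+1)-h(t,j_t).
\]
Finally, she intercepts $X$ with probability at least $\E\rho_\tau(X_{p_\tau})\ge e^{\phi_\tau}$.
\end{proof}

The gap $j_t$ shrinks by $s+1$ in each round, and one of these $s+1$ steps is the cop's own. Averaged over the meeting time, she should therefore save a fraction $1/(s+1)$ of the entropy. The next result makes this precise.

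\begin{proposition}\label{prop:average}
Let $M=s(L+1)\ell$, let $T\ge M\ell$ be an integer, and let $X$ be a random route of duration $4T$. Put
\[
A^*=\max_{0\le j\le M}\ \frac1T\sum_{t=T}^{3T-1}A(t,j).
\]
Some plan intercepts $X$ with probability at least $e^{-4-A^*}\beta(M)^{-\sigma}$.
\end{proposition}
\begin{proof}
Let $I=\{2T,\dots,3T-1\}$ and $w=s(L+1)$, and for $0\le j\le M$ let $g(j)=T^{-1}\sum_{t\in I}h(t,j)$. The running maximum of $g$ starts at $0$ and never exceeds $\ell$. It therefore grows by at most $1$ on one of the $\ell$ consecutive intervals of length $w$ that make up $[0,M]$. Taking $J$ to be a point where the running maximum at the start of that interval is attained, we get $J+w\le M$ and
\begin{equation}\label{eq:plateau}
g(j)\le g(J)+1\qquad\text{for all }j\le J+w.
\end{equation}
For each of the $(s+1)T$ pairs $(\tau,i)$ with $\tau\in I$ and $0\le i\le s$, apply Lemma \ref{lem:headon} with the unique $a$ such that $J\le j_a\le J+s$. The numbers $j_a+sL$ and $\tau-(a-L)$ depend only on $i$, and both are at most $J+w$. We average the three terms in the exponent over all pairs.

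For fixed $i$, the round $a-L$ runs over a translate of $I$ by at most $M$, and this translate lies in $[T,3T)$. Hence the approach costs average to at most $A^*$. By \eqref{eq:plateau}, the terms $h(a-L,j_a+sL)$ average to at most $g(J)+1+M\ell/T\le g(J)+2$.

Next consider the sums. The difference $h(t,j+1)-h(t,j)$ occurs exactly when $0\le j<J$ and $t+\floor{j/(s+1)}\in I$, and then it occurs once. For fixed $t$ these values of $j$ form an interval, so their contributions telescope. If $2T\le t<3T-M$, they add up to $h(t,J)$. At most $2M$ other values of $t$ contribute, each at least $-\ell$. The total is thus at least $Tg(J)-3M\ell\ge T(g(J)-3)$.

Altogether, the average exponent is at least
\[
\frac{g(J)-3}{s+1}-g(J)-2-A^*\ \ge\ -\sigma\log\beta(M)-4-A^*,
\]
and some pair $(\tau,i)$ does at least as well as the average.
\end{proof}

Taking $L=D$ extends Erde's diameter bound to every speed.

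\begin{theorem}\label{thm:diameter}
Every connected graph satisfies $c_s(G)=O(s^2D\,n^{\sigma}\log^3n)$.
\end{theorem}
\begin{proof}
With $L=D$ we have $A^*=0$. Apply Proposition \ref{prop:average} with $T=M\ell$, and then Lemma \ref{lem:greedy} with $U=V(G)$.
\end{proof}

\section{Predicting the Robber}\label{sec:predict}

To improve on Theorem \ref{thm:diameter}, we need $L$ to be much smaller than $D$ while the approach cost stays small. This is where symmetry enters.

Let $\GG$ be a connected Lie group whose Lie algebra is generated by a normed subspace $V_1$. A curve in $\GG$ is \emph{horizontal} if it is absolutely continuous and its left-translated velocity lies in $V_1$ almost everywhere. Minimizing the length of horizontal curves defines a \emph{left-invariant sub-Finsler metric} $d_\GG$. This metric is proper and geodesic, and its Lipschitz curves are horizontal with bounded velocity; see \cite{LD24} for background.

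We use the following two consequences of the structure theory of approximate groups, which originates with Breuillard, Green, and Tao \cite{BGT12}.

\begin{theorem}[\cite{TT21,BFT17}]\label{thm:structure}
Fix a positive integer $d$.
\begin{enumerate}
\item[(a)] There is a constant $C$ with the following property. If $G$ is a connected vertex-transitive graph and $r\ge C$ is an integer with $|V(G)|\le r^d$, then $\beta(r')\le C(r'/r)^d\beta(r)$ for all integers $r'\ge r$.
\item[(b)] Let $G_i$ be connected vertex-transitive graphs, and let $R_i\to\infty$ be integers with $|V(G_i)|\le R_i^d$. Then some subsequence of the spaces $(G_i,\dist/R_i)$ converges, in the pointed Gromov--Hausdorff sense, to a connected nilpotent Lie group with a left-invariant sub-Finsler metric.
\end{enumerate}
\end{theorem}

Part (a) is a special case of Tessera and Tointon's \cite[Corollary 1.5]{TT21}. For Cayley graphs, part (b) is due to Benjamini, Finucane, and Tessera \cite[Theorem 3.2.2]{BFT17}; see also \cite{TT17}. The general case follows because, by \cite[Corollary 2.4]{TT21}, for large $i$ the graph $G_i$ is $(1,\sqrt{R_i})$-quasi-isometric to a Cayley graph with $O_d(|V(G_i)|)$ vertices.

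The next lemma says that a Lipschitz curve in such a group can be extrapolated by repeating its most recent increment. It is a form of the differentiability theorems of Pansu \cite{Pan89} and of Margulis and Mostow \cite{MM95}, and we include the short proof.

\begin{lemma}\label{lem:pansu}
Let $\gamma$ be a Lipschitz curve in a connected nilpotent Lie group $\GG$ with a left-invariant sub-Finsler metric. Put
\[
\Delta_\gamma(u,r)=d_\GG\big(\gamma(u+r),\ \gamma(u)\gamma(u-r)^{-1}\gamma(u)\big).
\]
For almost every $u$, we have $\Delta_\gamma(u,r)=o(r)$ as $r\downarrow0$.
\end{lemma}
\begin{proof}
Horizontal curves lift to the universal cover, and the covering map is $1$-Lipschitz. So we may assume that $\GG$ is simply connected, and hence that $\exp$ is a diffeomorphism.

Let $u$ be a Lebesgue point of the velocity $\gamma^{-1}\gamma'$, with value $v\in V_1$. By left invariance, it suffices to show that both $\gamma(u-r)^{-1}\gamma(u)$ and $\gamma(u)^{-1}\gamma(u+r)$ are within $o(r)$ of $\exp(rv)$. Each is the endpoint $\alpha(r)$ of a horizontal curve $\alpha$ that starts at the identity and whose velocity $a=\alpha^{-1}\alpha'$ satisfies $\int_0^r\|a-v\|=o(r)$.

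Set $V_{j+1}=V_j+[V_1,V_j]$, and choose subspaces $W_j$ with $V_j=W_1\oplus\dots\oplus W_j$. Fix a norm on the Lie algebra, and let $\delta_r$ be the linear map that multiplies $W_j$ by $r^j$. Since $[V_i,V_j]\subseteq V_{i+j}$, for $r\le1$ we have
\begin{equation}\label{eq:bracket}
\|\delta_r^{-1}[\delta_rx,\delta_ry]\|=O(\|x\|\,\|y\|).
\end{equation}
For $0\le t\le r$, define $\xi(t)$ by
\[
\exp(\delta_r\xi(t))=\exp(-rv)\,\alpha(t)\,\exp((r-t)v).
\]
The left-translated velocity of this curve is $w=e^{-(r-t)\ad v}(a-v)$. By \eqref{eq:bracket}, we have $\|\delta_r^{-1}w\|=O(\|a-v\|/r)$.

The formula for the derivative of $\exp$ expresses $(\delta_r\xi)'$ as a fixed finite linear combination of the terms $(\ad\delta_r\xi)^kw$. Using \eqref{eq:bracket} again, $\|\xi'\|=O(\|a-v\|/r)$ as long as $\|\xi\|\le1$. Since $\xi(0)=0$, it follows that $\xi(r)=o(1)$.

The ball--box theorem \cite{NSW85} states that $d_\GG(1,\exp x)=O(\max_j\|x_j\|^{1/j})$ for small $x=\sum_jx_j$ with $x_j\in W_j$. Hence $d_\GG(\exp(rv),\alpha(r))=d_\GG(1,\exp(\delta_r\xi(r)))=o(r)$.
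\end{proof}

We now transfer this to finite graphs by compactness, in the spirit of coarse differentiation \cite{EFW12}. For a random route $X$, let
\[
\err(t,r)=\min_f\ \Prob\big(\dist(f(\XX_t),X_{s(t+r)})>r/8\big),
\]
where $f$ ranges over all functions with values in $V(G)$. We call a minimizing $f(\XX_t)$ the \emph{prediction} made in round $t$ at scale $r$. The permitted error $r/8$ is small enough for a cop to correct, although the robber may travel as far as $sr$.

\begin{lemma}\label{lem:block}
For all $d$ and all $\eta>0$, there is an integer $K$ with the following property. Let $R\ge2^K$ be a power of two, let $G$ be a connected vertex-transitive graph with $n\le R^d$, and let $X$ be a random route of duration $2R$. Then for some $k\in\{1,\dots,K\}$,
\[
\sum_{j=1}^k\frac1R\sum_{t=0}^{R-1}\err(t,2^{-j}R)\le\eta k.
\]
\end{lemma}
\begin{proof}
Suppose not, and for each $i$ let $(G_i,R_i,X^i)$ be a counterexample with $K=i$. Applying an automorphism that depends on the first vertex of the route, we may assume that $X^i$ starts at a fixed vertex $o_i$. This cannot decrease $\err$, since a prediction for the new route gives one for the old.

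By Theorem \ref{thm:structure}(b), we may assume that $(G_i,\dist/R_i)$ converges to a group $\GG$ as in Lemma \ref{lem:pansu}. There are then maps $\psi_i\colon B(o_i,3sR_i)\to\GG$ with $\psi_i(o_i)=1$ that change rescaled distances by $o(1)$ and whose images are $o(1)$-dense in the ball of radius $2s$ about $1$.

Let $\mathcal L$ be the space of $2s$-Lipschitz curves $[0,2]\to\GG$ that start at $1$, with the uniform metric. It is compact by the Arzel\`a--Ascoli theorem. Sample $\psi_i(X^i)$ at evenly spaced times, whose number tends to infinity sufficiently slowly, and join consecutive samples by geodesics. For large $i$ this gives a random $\gamma_i\in\mathcal L$ such that
\[
d_\GG\big(\gamma_i(t/R_i),\psi_i(X^i_{st})\big)=o(1),
\]
uniformly over all $t$ and all outcomes. After passing to a further subsequence, $\gamma_i$ converges in distribution to a random $\gamma\in\mathcal L$.

For $0<r\le1/2$, define a continuous function $F_r\colon\mathcal L\to[0,1]$ by
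\[
F_r(\alpha)=r+\int_r^1\min\{1,\,16\Delta_\alpha(u,r)/r\}\,du.
\]
Lemma \ref{lem:pansu} and dominated convergence give $\E F_r(\gamma)\to0$ as $r\downarrow0$. We may therefore fix $k$ with $\sum_{j=1}^k\E F_{2^{-j}}(\gamma)\le\eta k/2$.

Let $r=2^{-j}$ with $j\le k$, and let $rR_i\le t<R_i$. Guess $X^i_{s(t+rR_i)}$ to be a vertex whose image under $\psi_i$ is as close as possible to
\[
\psi_i(X^i_{st})\,\psi_i(X^i_{s(t-rR_i)})^{-1}\,\psi_i(X^i_{st}).
\]
This guess uses only the route up to $X^i_{st}$. The displayed point lies within $3s/2+o(1)$ of the identity, and the group operations are uniformly continuous on compact sets. So for large $i$, the guess has error at most $rR_i/8$ whenever $\Delta_{\gamma_i}(t/R_i,r)\le r/16$.

For fixed $r$, the functions $\Delta_\alpha(\cdot,r)$ with $\alpha\in\mathcal L$ are equicontinuous, so the Riemann sums for $F_r$ converge uniformly. Consequently
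\[
\frac1{R_i}\sum_{t=0}^{R_i-1}\err(t,rR_i)\le\E F_r(\gamma_i)+o(1)=\E F_r(\gamma)+o(1).
\]
Summing over $j\le k$ contradicts the choice of $(G_i,R_i,X^i)$ once $i$ is large.
\end{proof}

\begin{corollary}\label{cor:predict}
Let $d$, $\eta$, and $K$ be as in Lemma \ref{lem:block}. Let $L\ge2^K$, let $G$ be a connected vertex-transitive graph with $n\le L^d$, and let $T$ be a power of two. Every random route of duration $4T$ satisfies
\[
\sum_r\ \sum_{t=0}^{3T-1}\err(t,r)\le3\eta T\log_2T,
\]
where $r$ runs over the powers of two with $L\le r<T$.
\end{corollary}
\begin{proof}
Write $E(r)=(3T)^{-1}\sum_{t<3T}\err(t,r)$, and let $R$ be a power of two with $L\le R\le T$. Choose $q$ uniformly from $\{0,\dots,3T/R-1\}$, and apply Lemma \ref{lem:block} to the part of the route that begins in round $qR$ and lasts $2R$ rounds. A prediction for this part is also a prediction for the whole route. So for some $k\le K$ we have $\sum_{j=1}^kE(2^{-j}R)\le\eta k$.

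Start with $R=T$ and repeatedly replace $R$ by $2^{-k}R$, until $R<L$. The resulting blocks of scales are disjoint, lie in $[1,T)$, and cover every $r$ in the sum. Adding their bounds completes the proof.
\end{proof}

\section{Vertex-Transitive Graphs}\label{sec:transitive}

In this section $G$ is vertex-transitive. We fix $\varepsilon\in(0,1)$, allow implied constants to depend on $s$ and $\varepsilon$, and assume that $n$ is sufficiently large in terms of $s$ and $\varepsilon$. Put
\[
L=\ceil{n^\varepsilon},\qquad M=s(L+1)\ell,\qquad b=\beta(L),\qquad d=\ceil{3/\varepsilon}.
\]
Theorem \ref{thm:structure}(a) gives
\begin{equation}\label{eq:doubling}
\beta(r')=O\big((r'/r)^d\beta(r)\big)\qquad\text{for }r'\ge r\ge n^{\varepsilon/2}.
\end{equation}
In particular, $\beta(M)=O(\ell^db)$.

A \emph{$\rho$-net} of a set is a maximal subset whose pairwise distances exceed $\rho$. Every vertex of the set is within $\rho$ of the net, and the balls of radius $\rho/2$ about the net points are disjoint. By \eqref{eq:doubling}, a $\rho$-net of a ball of radius $r$ therefore has $O((r/\rho)^d)$ points whenever $r\ge\rho\ge2n^{\varepsilon/2}$.

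We give two cop strategies. In the first, predictions carry a cop through all scales above $L$ at almost no cost, so that the entropy argument pays only for a ball of radius about $L$.

\begin{theorem}\label{thm:track}
We have $c_s(G)\le n^{3\varepsilon}D\,b^\sigma$.
\end{theorem}
\begin{proof}
Let $T$ be the least power of two that is at least $\max\{8D,M\ell\}$, and let $X$ be a random route of duration $4T$. We claim that $A^*\le\varepsilon\log n$. Given the claim, Proposition \ref{prop:average} and Lemma \ref{lem:greedy} yield
\[
c_s(G)=O\big(T\ell\,n^\varepsilon\beta(M)^\sigma\big)\le n^{3\varepsilon}D\,b^\sigma.
\]

To prove the claim, fix $T\le t<3T$ and $0\le j\le M$, and put $\tau=t+\floor{j/s}$. The vertex $X_{s\tau}$ is within distance $s$ of $X_{st+j}$. Let $R$ be the least power of two that is at least $2M$; then $R\le T/2$. For a power of two $r$ with $R\le r\le T/2$, say that the cop is \emph{on course at scale $r$} if
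\[
\dist(y_{\tau-r},X_{s\tau})\le r/4.
\]
Since $T\ge8D$, she is automatically on course at scale $T/2$.

Let $\zeta\in(0,1/2)$ be a constant to be chosen below. For each $r>R$ in decreasing order, the cop picks a destination after her move in round $\tau-r$ and walks to it during the next $r/2$ rounds. She uses the following rule.
\begin{itemize}
\item With probability $1-\zeta$, she picks the prediction made in round $\tau-r$ at scale $r$, provided it is within distance $r/2$ of her. If it is farther away, she stays put.
\item With probability $\zeta$, she picks a uniformly random point of an $(r/8)$-net of $B(y_{\tau-r},r/4)$. This net has at most $C_1=O(1)$ points.
\end{itemize}
Fix the route, and suppose that she is on course at scale $r$. If the prediction is within $r/8$ of $X_{s\tau}$, then it is within $3r/8$ of her, so she is on course at scale $r/2$ with probability at least $1-\zeta$. In every case, she is on course at scale $r/2$ with probability at least $\zeta/C_1$.

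After round $\tau-R$ she walks to a uniformly random point of an $L$-net of $B(y_{\tau-R},R/2)$ and waits there. She arrives by round $\tau-R/2\le t$. If she was on course at scale $R$, then this ball contains $X_{st+j}$. The net has $O(\ell^d)$ points, so she then ends within distance $L$ of $X_{st+j}$ with probability $\Omega(\ell^{-d})$.

Multiply these probabilities, take logarithms, and average over the route. Since $-\log(1-\zeta)\le2\zeta$, we get
\[
A(t,j)\le2\zeta\log_2T+\log(C_1/\zeta)\sum_{R<r\le T/2}\err(\tau-r,r)+O(\log\ell).
\]
For fixed $j$ and $r$, the rounds $\tau-r$ are distinct as $t$ varies, and they lie in $[0,3T)$. Corollary \ref{cor:predict} therefore shows that, for any fixed $\eta>0$ and all large $n$,
\[
A^*\le\big(4\zeta+3\eta\log(C_1/\zeta)\big)\log_2T+O(\log\ell).
\]
Choose first $\zeta$ and then $\eta$ so that the coefficient of $\log_2T$ is at most $\varepsilon/4$. As $T\le n^2$, the claim follows.
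\end{proof}

Theorem \ref{thm:track} reveals a wide gap between finite and infinite speed on graphs of polynomial growth.

\begin{corollary}\label{cor:poly}
Fix $s$, $C$, and $q$. If $G$ is a connected vertex-transitive graph with $\beta(r)\le Cr^q$ for all $r\ge1$, then $c_s(G)\le D^{1+o(1)}$.
\end{corollary}
\begin{proof}
Here $n\le CD^q$ and $b=O(n^{q\varepsilon})$. Apply Theorem \ref{thm:track} with $\varepsilon$ arbitrarily small.
\end{proof}

The corollary applies to the finite quotients of any fixed finitely generated nilpotent group, with the induced generators. On the $q$-dimensional torus of side $m$, for example, $m^{1+o(1)}$ cops suffice at any fixed finite speed, while infinite speed demands $\Theta(m^{q-1})$.

When the diameter is very large, it is cheaper to wall the robber in. Our second strategy builds the walls from guarded balls; Gillott \cite{Gil25} similarly uses a waiting team to block a tunnel in the grid.

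\begin{lemma}\label{lem:guard}
For every vertex $v$, at most $n^{2\varepsilon}b^\sigma$ cops are needed to guard $B(v,2L)$.
\end{lemma}
\begin{proof}
Take $T=M\ell$. A route of duration $4T$ that starts in $B(v,2L)$ stays in $B(v,2L+4sT)$, and an $L$-net of this larger ball has $O(\ell^{2d})$ points. A cop who starts at a uniformly random net point and stays there shows that $A^*=O(\log\ell)$. By Proposition \ref{prop:average} and Lemma \ref{lem:greedy}, $L\ell^{O(1)}b^\sigma$ cops suffice.
\end{proof}

\begin{theorem}\label{thm:walls}
We have $c_s(G)\le n^{1+4\varepsilon}b^{\sigma-1}/D$.
\end{theorem}
\begin{proof}
Balls of radius $r$ centered at every $(2\floor r+1)$st vertex of a shortest path of length $D$ are disjoint. Hence
\begin{equation}\label{eq:linear}
\beta(r)\le3rn/D\qquad\text{for }r\ge1.
\end{equation}
Let $Z$ be an $L$-net of $V(G)$. To \emph{post a team} at $z\in Z$ is to send the cops of Lemma \ref{lem:guard} to their resting position for $B(z,2L)$. If the robber's walk in some round touches $B(z,L)$, then he began that round in $B(z,2L)$. So once the team is in place, he cannot touch $B(z,L)$ without being captured.

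Suppose that the posted teams confine the robber to a ball of radius $r$, where $3L\le r\le D$. Initially this holds with $r=D$, unless $D<3L$. We post more teams to confine him to a ball of radius $r/2$.

Cover his current ball by $O(1)$ balls $B(v_i,r/4)$. For each $i$, consider the spheres about $v_i$ whose radius is an integer in $(r/4,r/2]$; there are at least $r/5$ such radii. A ball $B(z,L)$ with $z\in Z$ meets at most $2L+1$ of these spheres, and it can meet one only if $B(z,L/2)\subseteq B(v_i,r)$. The number of such $z$ is at most $\beta(r)/\beta(L/2)=O(\beta(r)/b)$. By averaging and \eqref{eq:linear}, one of the spheres meets only
\[
O\Big(\frac{L\beta(r)}{rb}\Big)=O\Big(\frac{Ln}{Db}\Big)
\]
of the balls $B(z,L)$. These balls cover the sphere, and we post a team at each of their centers. When all the new teams are in place, the robber is in some $B(v_i,r/4)$. He can no longer leave $B(v_i,r/2)$.

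After $O(\ell)$ such steps he is confined to a ball of radius less than $3L$. Then $O(1)$ further teams guard this entire ball and capture him. By \eqref{eq:linear} we have $Ln/(Db)\ge1/3$, so we have used $O(\ell Ln/(Db))$ teams in total. Each has at most $n^{2\varepsilon}b^\sigma$ cops, which gives the bound.
\end{proof}

The first bound increases with $b$ and the second decreases with $b$. Combining them eliminates $b$ altogether.

\begin{theorem}\label{thm:main}
For every positive integer $s$ and every $\varepsilon>0$, there is an $n_0$ such that every connected vertex-transitive graph $G$ with $n\ge n_0$ vertices and diameter $D$ satisfies
\[
c_s(G)\le n^{s/(s+1)+\varepsilon}\,D^{-(s-1)/(s+1)}.
\]
\end{theorem}
\begin{proof}
We may assume $\varepsilon<1$. Taking a weighted geometric mean of Theorems \ref{thm:track} and \ref{thm:walls} gives
\[
c_s(G)\le n^{4\varepsilon}\big(Db^\sigma\big)^{1-\sigma}\big(nb^{\sigma-1}/D\big)^{\sigma}=n^{\sigma+4\varepsilon}D^{1-2\sigma}.
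\]
Since $1-2\sigma=-(s-1)/(s+1)$, it remains only to replace $\varepsilon$ by $\varepsilon/4$.
\end{proof}

\section{Butterflies}\label{sec:butterfly}

The Cayley graphs in \cite{AM11} show that the exponent $s/(s+1)$ cannot be lowered, but their degrees are polynomial in $n$. We now show that degree $4$ is enough. As in the hypercube argument of \cite{KT21}, the robber is guided by a potential function.

For $m\ge3$, the \emph{wrapped butterfly} $W_m$ has vertices $(i,a)$, where $i\in\mathbb Z_m$ is the \emph{level} and $a\in\{0,1\}^{\mathbb Z_m}$. The vertices $(i,a)$ and $(i+1,a')$ are adjacent when $a$ and $a'$ agree outside coordinate $i$. This is a $4$-regular Cayley graph of $\mathbb Z_2\wr\mathbb Z_m$, with $m2^m$ vertices and diameter at most $2m$.

\begin{theorem}\label{thm:butterfly}
For all $s\ge2$ and $m\geq3$, we have $c_s(W_m)\ge 2^{\sigma m}/(16m)$.
\end{theorem}
\begin{proof}
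Suppose there are $k$ cops, where $1\le k<2^{\sigma m}/(16m)$. Put $\mu=\floor{\sigma m}-1$ and $\lambda=2(1-1/m)$. Since $(1-1/m)^m\ge1/4$, we have $km<2^{\mu-2}\le\lambda^\mu$.

The robber runs around the levels at full speed. Step $q$ takes him from $x_q$, on level $q$, to $x_{q+1}$, and lets him write either bit in coordinate $q$; levels and coordinates are read modulo $m$. This step belongs to round $\floor{q/s}$. A cop \emph{matches} the step if the bit he writes equals her own coordinate $q$ at that moment. Her \emph{streak} is the number of consecutive steps, ending with the latest one, that she has matched.

Give each cop weight $\lambda^{\text{streak}}$, and let $\Phi$ be the total weight. The robber always writes a bit for which the matching cops carry weight at most $\Phi/2$. After the step, the total weight is at most $\lambda\Phi/2+k=(1-1/m)\Phi+k$. Initially $\Phi=k$, so $\Phi\le km<\lambda^\mu$ forever. Thus no streak ever reaches $\mu$.

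We claim that if $p\ge m$ and $st\le p\le st+s$, then no cop occupies $x_p$ after the cops' move in round $t$. Suppose that one does. Let $2\le i\le\mu+1$ and $q=p-i$. She can change coordinate $q$ only by moving between levels $q$ and $q+1$. Both levels are at cyclic distance at least $\min\{i-1,m-i\}$ from level $p$. This minimum is at least $\ceil{i/s}$, because $s\ge2$ and $2\le i\le\sigma m$.

She therefore did not change coordinate $q$ after round $t-\ceil{i/s}$, up to and including round $t$. On the other hand, $t-\ceil{i/s}\le\floor{q/s}\le t$, so during step $q$ her coordinate $q$ already had its final value. That value is coordinate $q$ of $x_p$, which is the bit written in step $q$. Hence she matched the $\mu$ consecutive steps $p-\mu-1,\dots,p-2$, a contradiction.

To begin the game, the robber imagines playing $m$ rounds of this strategy from level $0$, with the cops frozen at their initial positions and with collisions ignored. He starts at the resulting vertex $x_{sm}$ and continues from there. By the claim, he is never captured or blocked.
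\end{proof}

\begin{corollary}\label{cor:exponent}
For every fixed $s\ge1$, the largest speed-$s$ cop number of a connected vertex-transitive graph with at most $n$ vertices is $n^{s/(s+1)+o(1)}$. For $s\ge2$, the same is true among $4$-regular Cayley graphs.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm:main}. For $s\ge2$, apply Theorem \ref{thm:butterfly} with the largest $m$ such that $m2^m\le n$. For $s=1$, use the Cayley graphs of \cite{AM11}.
\end{proof}

\section{Future Work}\label{sec:future}

Our results suggest the following questions.

\begin{itemize}
\item The factor $n^{o(1)}$ in Theorem \ref{thm:main} is ineffective, because it comes from Theorem \ref{thm:structure} and a compactness argument. Can it be replaced by a power of $\log n$, or by a constant? Theorem \ref{thm:diameter} gives a power of $\log n$ when the diameter is polylogarithmic.\\

\item The bound in Theorem \ref{thm:main} can be written as $n^{o(1)}D\,(n/D^2)^{s/(s+1)}$. This suggests the product of a two-dimensional torus of side $D$ with a butterfly as a possible extremal graph. What is the true dependence on $D$ for each $s$?\\

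\item We make no claim about general graphs of large diameter. Lemma \ref{lem:block} cannot be expected to hold in graphs whose shortest paths branch at every scale. For which other classes is $s/(s+1)$ the right exponent?\\

\item Theorem \ref{thm:diameter} shows that $2^{(s/(s+1)+o(1))m}$ cops suffice on the $m$-dimensional hypercube. What is the exact exponential growth rate of its speed-$s$ cop number?
\end{itemize}

\end{document}
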